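\documentclass[letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Asm}[Thm]{Assumption}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Exh}{Exh}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\vfa}{\mathfrak v^{\forall}}
\newcommand{\cfa}{\mathfrak c^{\forall}}
\newcommand{\on}{\mathord{\restriction}}

\begin{document}
\title{Many additivities and cofinalities of analytic P-ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

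\begin{abstract}
We characterize the tall analytic P-ideals whose additivity and cofinality can
be forced to differ from those of the null ideal. We also force arbitrary
admissible values for the additivities and cofinalities of continuum many such
ideals at once, and likewise for Yorioka ideals.
\end{abstract}
\maketitle

\section{Introduction}

Given countably many subsets of $\omega$ of asymptotic density zero, there is a
single set of density zero that contains each of them modulo a finite set.
Ideals with this property are called P-ideals. For a P-ideal $\cI$ one can ask
for the least size $\add^*(\cI)$ of a subfamily without such an upper bound,
and for the least size $\cof^*(\cI)$ of a subfamily that is cofinal modulo
finite sets. The usual setting is that $\cI$ is analytic and tall, where tall
means that every infinite set has an infinite subset in $\cI$.

Let $\cN$ be the Lebesgue null ideal. By work of Todorcevic~\cite{To}, every
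tall analytic P-ideal satisfies
\begin{equation}\label{eq:bounds}
 \add(\cN)\leq\add^*(\cI)\leq\fb\leq\fd\leq\cof^*(\cI)\leq\cof(\cN).
\end{equation}
For the summable ideal and the density zero ideal, the two outer inequalities
are equalities (Bartoszy\'nski and Fremlin, see~\cite{BJ,Fr}). The following
question goes back to Hern\'andez-Hern\'andez and Hru\v s\'ak~\cite{HH}:
\begin{quote}
 Do all tall analytic P-ideals have the same additivity and the same
 cofinality, namely $\add(\cN)$ and $\cof(\cN)$?
\end{quote}

There is a parallel problem for the $\sigma$-ideals that Yorioka~\cite{Yo}
introduced to approximate strong measure zero. Osuga and Kamo~\cite{OK14}
forced many different covering numbers of these ideals, and Klausner and
Mej\'ia~\cite{KM} many different uniformities. Cardona, Klausner and
Mej\'ia~\cite{CKM} obtained continuum many of both. Cardona and
Mej\'ia~\cite{CM} showed that the additivity and cofinality of a Yorioka ideal
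can differ from those of $\cN$. To our knowledge it has remained open whether
two Yorioka ideals can have different additivities, or different cofinalities.

In this paper we solve both problems. Starting from GCH, we show:
\begin{quote}
 The additivities and cofinalities of continuum many tall analytic P-ideals,
 and of continuum many Yorioka ideals, can be prescribed simultaneously,
 subject only to the elementary ZFC restrictions. In particular, there can be
 continuum many different cofinalities.
\end{quote}
We also determine for which tall analytic P-ideals the two equalities can fail.
The criterion is a finite Ramsey property, which we call flatness. The simplest
flat example is the ideal of all $A\subseteq\omega$ with $|A\cap w|=w^{o(1)}$.

The starting point is the idea with which Kellner~\cite{Ke}, extending Goldstern
and Shelah~\cite{GS}, obtained continuum many different slalom covering numbers.
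Each finite binary string gets its own range of magnitudes, and parameters are
read along generic branches of the binary tree. Seen from a node on one branch,
everything that belongs to another branch is then either very small or very
large. We use such a tree to build the ideals.

The forcing of~\cite{Ke} gives $\fb=\aleph_1$, so it cannot separate
additivities. We replace it by a finite support iteration of partial amoeba
forcings with many automorphisms. Iterations with restricted memory go back to
Hechler~\cite{He}. Farkas~\cite{Fa} used them for analytic P-ideals, and
Shelah~\cite{Sh} combined restricted memory with automorphism arguments. Our use
of flatness is related to the linkedness properties of~\cite{OK14,BM}.

\section{The theorems and the forcing}

A \emph{submeasure} on a countably infinite set $D$ is a monotone, subadditive
map $\varphi:\mathcal P(D)\to[0,\infty]$ with $\varphi(\emptyset)=0$. We always
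require that singletons have positive finite value, and that $\varphi$ is lower
semicontinuous, i.e., $\varphi(A)$ is the supremum of the values of the finite
subsets of $A$. This also determines $\varphi$ in forcing extensions. Set
\[
 \Exh(\varphi)=\{A\subseteq D:\ \inf\{\varphi(A\setminus u):u\text{ finite}\}=0\}.
\]
By Solecki's theorem~\cite{So}, the analytic P-ideals are exactly the ideals of
this form.\footnote{Ideals on $D$ contain all finite sets and do not contain
$D$. Positivity on singletons is no restriction, as we can add a finite measure
with positive atoms.} When convenient we identify $D$ with $\omega$.

\begin{Def}
 Let $f:\omega\to\omega$ be strictly increasing.
 \begin{itemize}
  \item $\cJ_f$ is the ideal of all $A\subseteq 2^{<\omega}$ such that
   \[
    \lim_{w\to\infty}\frac{\log(1+|A\cap 2^{\leq f(w)}|)}{\log w}=0.
   \]
  \item The Yorioka ideal $\cY_f$ consists of the $X\subseteq2^\omega$ for which
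   there are $\sigma_i\in2^{<\omega}$ ($i\in\omega$) with the following
   properties: every $y\in X$ extends $\sigma_i$ for infinitely many $i$, and
   for each $k$ we have $|\sigma_i|\geq f(i^k)$ for almost all $i$.
 \end{itemize}
\end{Def}
We will see in Lemma~\ref{lem:log} that $\cJ_f$ is a tall analytic P-ideal. The
main result is:

\begin{Thm}\label{thm:main}
 Let $\lambda$ be regular and uncountable, and let
 $\mu=\mu^{\aleph_0}\geq\lambda$. For $e\in\mu$, let
 $\theta_e\leq\lambda\leq\kappa_e\leq\mu$ be cardinals such that $\theta_e$ is
 regular and uncountable and $[\kappa_e]^{<\theta_e}$ has a cofinal subset of
 size $\kappa_e$. Then some ccc forcing forces $\fb=\fd=\lambda$,
 $2^{\aleph_0}=\mu$, and that there are strictly increasing functions $f_e$
 ($e\in\mu$) with
 \[
  \add^*(\cJ_{f_e})=\add(\cY_{f_e})=\theta_e,\qquad
  \cof^*(\cJ_{f_e})=\cof(\cY_{f_e})=\kappa_e.
 \]
\end{Thm}

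Under GCH, the assumption on $[\kappa_e]^{<\theta_e}$ just says
$\cf(\kappa_e)\geq\theta_e$. The restrictions on $\theta_e$ and $\kappa_e$ are
then all necessary: $\add^*(\cI)$ is regular, uncountable and at most
$\cf(\cof^*(\cI))$, and by~\eqref{eq:bounds} the regular cardinal $\fb$ lies
between all additivities and all cofinalities.

To get continuum many different cofinalities, assume GCH and take
$\mu=\aleph_\mu$ of uncountable cofinality, $\lambda=\theta_e=\aleph_1$ and
$\kappa_e=\aleph_{e+1}$. With a larger $\lambda$ (and $\mu$) we can have any
prescribed number of different additivities as well. For continuum many
different additivities, take $\lambda=\mu$ inaccessible.\footnote{The large
cardinal is needed. If there are $2^{\aleph_0}$ many cardinals below $\fb$, then
$\fb=2^{\aleph_0}$ is a regular limit cardinal.}

\begin{Def}\label{def:flat}
 Let $R\subseteq\omega^\omega$. A submeasure $\varphi$ is \emph{$R$-flat} if for
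 every $\delta>0$ there are $\varepsilon>0$ and $r\in R$ such that the following
 holds for all $h\in\omega$: if $A_v$ ($v<r(h)$) are finite sets with
 $\varphi(A_v)<\varepsilon$, then there is a $W\subseteq r(h)$ of size $h$ with
 $\varphi(\bigcup_{v\in W}A_v)\leq\delta$.
 We call $\varphi$ \emph{flat} if it is $R$-flat for some $R$.
\end{Def}

This is a finitary relative of the density-like submeasures of~\cite{ST}. It is
enough to consider rational $\delta$, so $R$ can be taken countable. Both
flatness and $R$-flatness, with given witnesses $\varepsilon$ and $r$, are
absolute. The same witnesses work for infinite sets $A_v$: apply the definition
to the sets $A_v\cap k$, take a $W$ that occurs for infinitely many $k$, and use
lower semicontinuity.

\begin{Thm}\label{thm:dich}
 Let $\cI=\Exh(\varphi)$ be a tall analytic P-ideal.
 \begin{enumerate}
  \item If $\varphi$ is not flat, then $\add^*(\cI)=\add(\cN)$ and
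   $\cof^*(\cI)=\cof(\cN)$, and this remains true in all forcing extensions.
  \item If $\varphi$ is flat, then some ccc forcing forces
   \[
    \add(\cN)<\add^*(\cI)=\cof^*(\cI)=\aleph_2<\cof(\cN).
   \]
 \end{enumerate}
\end{Thm}

Our flat submeasures are logarithmic, like the ones Louveau and
Veli\v ckovi\'c~\cite{LV} used to separate Tukey types.

\begin{Lem}\label{lem:log}
 Let $D_0\subseteq D_1\subseteq\dots$ be finite sets with union $D$ and
 $|D_w|\geq w$. Set
 \[
  \varphi(A)=\sup_{w\geq2}\frac{\log(1+|A\cap D_w|)}{\log w}.
 \]
 Then $\Exh(\varphi)$ is a tall ideal, and it consists of the sets for which the
 quotient tends to $0$. If $r_k(h)\geq h\cdot2^{|D_{h^k}|}$ for all $k\geq1$ and
 all $h$, then $\varphi$ is $\{r_k:k\geq1\}$-flat.
\end{Lem}

\begin{proof}
 The function $\log(1+x)$ is subadditive, so $\varphi$ is a submeasure. Removing
 a finite set from $A$ changes the quotient by $o(1)$, and removing $D_m$ makes
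 it $0$ for $w\leq m$. This gives the description of $\Exh(\varphi)$, and shows
 $D\notin\Exh(\varphi)$. The values of singletons tend to $0$, which implies
 tallness.

 Given $\delta$, let $\varepsilon=\delta/2$ and pick $k\geq2/\delta$. Let
 $h\geq1$. Among $r_k(h)$ sets of value less than $\varepsilon$, there are $h$
 with the same intersection with $D_{h^k}$. For their union, the quotient is
 less than $\varepsilon$ if $w\leq h^k$, and at most
 $\varepsilon+\log h/\log w\leq\delta$ if $w>h^k$.
\end{proof}

The choice $D_w=w$ gives the example from the introduction. The choice
$D_w=2^{\leq f(w)}$ gives a submeasure $\varphi_f$ with $\Exh(\varphi_f)=\cJ_f$.

We now set up the tree of parameters, following the pattern of~\cite{Ke}. Let
$\prec$ order $2^{<\omega}$ first by length and then lexicographically.

\begin{Def}\label{def:tree}
 Let $\rho_n(h)=h\cdot2^{2^{2h^{n+1}+1}}$, and let $\rho_n^j$ be its $j$-th
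 iterate. By recursion on $\prec$, we define for $s\in2^n$
 \[
  g_s=1+\sum_{t\prec s}F_t,\qquad G_s=(n+1)2^{(n+1)(2g_s+1)},\qquad
  F_s=\rho_n^{n+1}(G_s+1).
 \]
 For $\eta\in2^\omega$, we set
 \begin{itemize}
  \item $F_\eta(n)=F_{\eta\on n}$ and $G_\eta(n)=G_{\eta\on n}$,
  \item $f_\eta(w)=w+\sum\{F_s:\ s\subseteq\eta,\ g_s<w\}$,
  \item $R_\eta=\{r_{\eta,k}:k\geq1\}$, where
   $r_{\eta,k}(h)=h\cdot2^{2^{f_\eta(h^k)+1}}$.
 \end{itemize}
\end{Def}

So $g_s<G_s<F_s<g_t$ whenever $s\prec t$. The function $f_\eta$ is strictly
increasing, and $\varphi_{f_\eta}$ is $R_\eta$-flat. For $s\subseteq\eta$ we have
\begin{equation}\label{eq:jump}
 f_\eta(g_s)\leq2g_s\quad\text{and}\quad f_\eta(g_s+1)-f_\eta(g_s)=F_s+1.
\end{equation}

\begin{Lem}\label{lem:sep}
 If $r_1,\dots,r_l\in\bigcup_{\eta'\neq\eta}R_{\eta'}$, then
 $r_1\circ\dots\circ r_l(G_\eta(n)+1)\leq F_\eta(n)$ for almost all $n$.
\end{Lem}

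\begin{proof}
 Take $n\geq l$ so large that each of the given functions has the form
 $r_{\eta',k}$ with $k\leq n+1$ and $\eta'\on n\neq s$, where $s=\eta\on n$.

 Consider such an $\eta'$, and let $g_s\leq w\leq F_s$. A node
 $t\subseteq\eta'$ with $t\succ s$ has $g_t>w$ and does not contribute to
 $f_{\eta'}(w)$. The nodes $t\prec s$ contribute less than $g_s$ in total.
 Hence $f_{\eta'}(w)\leq2w$.

 Set $H_j=\rho_n^j(G_s+1)$. For $j\leq n$ we have
 $g_s\leq H_j^k\leq H_{j+1}\leq F_s$, and therefore
 $r_{\eta',k}(H_j)\leq\rho_n(H_j)=H_{j+1}$. All these functions are monotone, so
 the value of the composition is at most $H_l\leq F_s$.
\end{proof}

\begin{Def}
 Let $F,G:\omega\to\omega\setminus\{0\}$.
 \begin{itemize}
  \item An $(F,G)$-slalom is a sequence $S$ with $S(n)\subseteq F(n)$ and
   $|S(n)|\leq G(n)$. It \emph{captures} $x\in\prod_nF(n)$ if $x(n)\in S(n)$ for
   almost all $n$.
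  \item $\vfa(F,G)$ is the least size of a subset of $\prod_nF(n)$ that is not
   captured by a single $(F,G)$-slalom (or $\infty$, if there is no such set).
  \item $\cfa(F,G)$ is the least number of $(F,G)$-slaloms needed to capture all
   elements of $\prod_nF(n)$.
 \end{itemize}
\end{Def}

One forcing construction will serve for both theorems. It uses the following
data, which are fixed until the end of Section~\ref{sec:copy}.

\begin{Asm}\label{asm}
 $\lambda$ is regular and uncountable, $E$ is a set, and for each $e\in E$:
 \begin{enumerate}
  \item $\theta_e\leq\lambda\leq\kappa_e$, where $\theta_e$ is regular and
   uncountable and $[\kappa_e]^{<\theta_e}$ has a cofinal subset of size
   $\kappa_e$.
  \item $\varphi_e$ is an $R_e$-flat submeasure on $\omega$, and
   $\cI_e=\Exh(\varphi_e)$.
  \item\label{item:sep} $F_e,G_e:\omega\to\omega\setminus\{0\}$, and whenever
   $l\geq0$ and $r_1,\dots,r_l\in\bigcup_{e'\neq e}R_{e'}$, there are infinitely
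   many $n$ with $r_1\circ\dots\circ r_l(G_e(n)+1)\leq F_e(n)$.
 \end{enumerate}
\end{Asm}

We do not require $\cI_e$ to be tall, and we set $\add^*(\cI_e)=\infty$ if
$\cI_e$ has no unbounded subfamily.

The building block is the natural amoeba forcing for $\Exh(\varphi)$.

\begin{Def}
 Let $\varphi$ be an $R$-flat submeasure on $\omega$. For each rational
 $\delta>0$, fix witnesses $\varepsilon_\delta\leq\delta/2$ and $r_\delta\in R$
 as in Definition~\ref{def:flat}.
 \begin{itemize}
  \item $Q(\varphi)$ consists of the pairs $(t,A)$ with $t\in\omega^{<\omega}$,
   $A\in\Exh(\varphi)$ and $\varphi(A\setminus t(j))<2^{-j}$ for all $j<|t|$.
   We set $(t',A')\leq(t,A)$ if $t'\supseteq t$ and $A'\supseteq A$.
  \item Let $t\in\omega^{<\omega}$, a finite $u\subseteq\omega$ and a rational
   $\delta>0$ satisfy $\varphi(u\setminus t(j))+\delta<2^{-j}$ for all $j<|t|$.
   The \emph{cell} given by $(t,u,\delta)$ is the set of all
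   $(t,A)\in Q(\varphi)$ with $\varphi(A\setminus u)<\varepsilon_\delta$. Its
   \emph{modulus} is $r_\delta$.
 \end{itemize}
\end{Def}

\begin{Lem}\label{lem:cell}
 The following holds in every forcing extension.
 \begin{enumerate}
  \item The countably many cells cover $Q(\varphi)$.
  \item If $(t,A)$ and $(t,A')$ are in the same cell, then
   $(t,A\cup A')\in Q(\varphi)$.
  \item\label{item:ramsey} If $(t,A_v)$, $v<r(h)$, are in one cell with modulus
   $r$, then there is a $W\subseteq r(h)$ of size $h$ such that
   $(t,\bigcup_{v\in W}A_v)\in Q(\varphi)$.
 \end{enumerate}
\end{Lem}

\begin{proof}
 Given $(t,A)$, choose $\delta$ with $\varphi(A\setminus t(j))+\delta<2^{-j}$ for
 all $j<|t|$, and let $u$ be a long enough initial segment of $A$. This shows
 (1). For (2) and (3), note that $(t,B)$ is a condition whenever
 $B\in\Exh(\varphi)$ and $\varphi(B\setminus u)\leq\delta$. In (2) this holds
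 because $2\varepsilon_\delta\leq\delta$. In (3), apply flatness to the sets
 $A_v\setminus u$.
\end{proof}

Choose pairwise disjoint sets $K_e$ of size $\kappa_e$, and let $K$ be their
union. Choose a cofinal $\cA_e\subseteq[K_e]^{<\theta_e}$ of size $\kappa_e$ that
is closed under finite changes. A \emph{coordinate of stage $\xi$} is a triple
$(\xi,e,a)$ with $\xi<\lambda$, $e\in E$ and $a\in\cA_e$.

The forcing first adds a Cohen real $x_i\in\prod_nF_e(n)$ for each $i\in K_e$. At
the coordinate $(\xi,e,a)$ it uses the part of $Q(\varphi_e)$ whose names do not
mention any element of $K_e\setminus a$. These names may mention arbitrary
elements of $K_{e'}$ for $e'\neq e$.

\begin{Def}\label{def:P}
 By recursion on $\xi\leq\lambda$ we define $P_\xi$, together with a set
 $\supp(p)\subseteq K$ for each $p\in P_\xi$. A \emph{$\xi$-code} is a countable
 set $X\subseteq\omega\times P_\xi$. We regard it as a $P_\xi$-name for a subset
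 of $\omega$, and set $\supp(X)=\bigcup\{\supp(q):(n,q)\in X\}$.

 A condition $p\in P_\xi$ is a finite function with the following properties:
 \begin{enumerate}
  \item $\dom(p)$ consists of pairs $(i,n)\in K\times\omega$ and of coordinates
   of stage less than $\xi$. We write $p\on\zeta$ for the result of removing the
   coordinates of stage at least $\zeta$.
  \item If $(i,n)\in\dom(p)$ and $i\in K_e$, then $p(i,n)\in F_e(n)$.
  \item\label{item:coord} If $c=(\zeta,e,a)\in\dom(p)$, then
   $p\on\zeta\in P_\zeta$ and $p(c)=(t,X)$, where
   \begin{enumerate}
    \item $t\in\omega^{<\omega}$, and $X$ is a $\zeta$-code with
     $\supp(X)\cap K_e\subseteq a$,
    \item $p\on\zeta$ forces that $(t,X)\in Q(\varphi_e)$.
   \end{enumerate}
 \end{enumerate}
 $\supp(p)$ is the union of $\{i:\exists n\ (i,n)\in\dom(p)\}$ and of all the
 sets $a\cup\supp(X)$ occurring in~(\ref{item:coord}).

 We set $q\leq p$ if $\dom(q)\supseteq\dom(p)$, $q\on0\supseteq p\on0$, and
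 $q\on\zeta$ forces $q(c)\leq p(c)$ for each coordinate $c\in\dom(p)$, where
 $\zeta$ is the stage of $c$.

 Finally, $P=P_\lambda$, and $x_i$ is the name of the generic function given by
 the values $p(i,n)$.
\end{Def}

\section{Preservation of cardinals, $\theta_e\leq\add^*(\cI_e)$ and
$\cof^*(\cI_e)\leq\kappa_e$}

Let $c=(\xi,e,a)$ be a coordinate. In the $P_\xi$-extension, call a subset of
$\omega$ \emph{available at $c$} if it is the value of a $\xi$-code $X$ with
$\supp(X)\cap K_e\subseteq a$. The available sets include $\emptyset$. They are
closed under finite unions and under removing finite sets, since these operations
can be carried out on codes. Let $Q_c$ consist of the $(t,A)\in Q(\varphi_e)$
such that $A$ is available at $c$.

\begin{Lem}\label{lem:ccc}
 \begin{enumerate}
  \item $P$ is ccc. Every $P$-name for a subset of $\omega$ is equivalent to a
   $\xi$-code for some $\xi<\lambda$.
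  \item For every $e$, the support of a condition or of a code meets $K_e$ in a
   set of size less than $\theta_e$.
  \item If $\mu=\mu^{\aleph_0}$ is at least $\lambda$, $|E|$ and all $\kappa_e$,
   then $P$ forces $2^{\aleph_0}\leq\mu$.
 \end{enumerate}
\end{Lem}

\begin{proof}
 $P_0$ adds Cohen reals, and at limits $P_\xi$ is the union of the earlier
 forcings. $P_{\xi+1}$ embeds densely into the composition of $P_\xi$ with the
 finite support product of the $Q_c$ for $c$ of stage $\xi$. Indeed, given a name
 for a condition of this product, we can decide its finite domain, its sequences
 $t$, and codes for its sets $A$. So $P$ is a finite support iteration. Each
 $Q_c$ is $\sigma$-linked by Lemma~\ref{lem:cell}, so the products are ccc, and
 so is $P$. Nice names for subsets of $\omega$ are therefore countable, and
 $\cf(\lambda)>\omega$ gives (1).

 (2) follows by induction on $\xi$, since $\theta_e$ is regular and uncountable.
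 For (3), induction shows that there are at most $\mu$ many conditions and codes.
\end{proof}

\begin{Lem}\label{lem:upper}
 $P$ forces $\theta_e\leq\add^*(\cI_e)$ and $\cof^*(\cI_e)\leq\kappa_e$.
\end{Lem}

\begin{proof}
 For $c=(\xi,e,a)$, let $t_c$ and $B_c$ be the unions of the first and of the
 second components of the $Q_c$-generic filter. In a condition $(t,A)$ we can
 always lengthen $t$, since $A\in\Exh(\varphi_e)$. So $t_c\in\omega^\omega$. By
 lower semicontinuity, $\varphi_e(B_c\setminus t_c(j))\leq2^{-j}$ for all $j$.
 Hence $B_c\in\cI_e$.

 If $A'\in\cI_e$ is available at $c$ and $(t,A)\in Q_c$, then
 $(t,A\cup(A'\setminus k))\in Q_c$ for large $k$. By genericity,
 $A'\subseteq^*B_c$.

 Now consider fewer than $\theta_e$ many elements of $\cI_e$ in the
 $P$-extension. By Lemma~\ref{lem:ccc} and the regularity of $\lambda$ and
 $\theta_e$, there are $\xi<\lambda$ and $a\in\cA_e$ such that all of them are
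 available at $c=(\xi,e,a)$. So they are all almost contained in $B_c$. This
 proves the first inequality. It also shows that the sets $B_{(\xi,e,a)}$ are
 cofinal in $\cI_e$, and there are at most $\lambda\cdot\kappa_e=\kappa_e$ of
 them.
\end{proof}

\section{Copying conditions, $\vfa(F_e,G_e)\leq\theta_e$ and
$\kappa_e\leq\cfa(F_e,G_e)$}\label{sec:copy}

Let $\pi$ be a transposition of two elements of the same $K_e$. It acts on
coordinates by $\pi(\xi,e',a)=(\xi,e',\pi[a])$, as $\cA_{e'}$ is closed under
finite changes. We let it act on codes and conditions by recursion:
\begin{itemize}
 \item $\pi X=\{(n,\pi q):(n,q)\in X\}$.
 \item $(\pi p)(\pi(i),n)=p(i,n)$.
 \item $(\pi p)(\pi c)=(t,\pi X)$ if $p(c)=(t,X)$.
\end{itemize}

\begin{Lem}\label{lem:auto}
 $\pi$ is an automorphism of each $P_\xi$, and it commutes with restrictions. For
 every condition or code $Z$ we have $\supp(\pi Z)=\pi[\supp(Z)]$. If $\pi$ fixes
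 $\supp(Z)$ pointwise, then $\pi Z=Z$.
\end{Lem}

\begin{proof}
 Use induction on $\xi$. The claims about supports follow from the recursive
 definitions, and they show that clause~(\ref{item:coord})(a) of
 Definition~\ref{def:P} is preserved. For $\zeta<\xi$ and a $\zeta$-code $X$, the
 name $\pi X$ is the usual image of $X$ under the automorphism $\pi$ of
 $P_\zeta$. The partial orders $Q(\varphi_{e'})$ are defined from ground model
 parameters. So the symmetry lemma shows that clause~(\ref{item:coord})(b) and
 the order are preserved. Finally, $\pi$ is its own inverse.
\end{proof}

Call $p$ \emph{determined} if for each coordinate $c=(\xi,e,a)\in\dom(p)$ there is
a triple $(t,u,\delta)$ such that $p\on\xi$ forces $p(c)$ to be in the
corresponding cell of $Q(\varphi_e)$. The determined conditions are dense in each
$P_\xi$, by induction. Given $p\in P_{\xi+1}$, first extend $p\on\xi$ to choose
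cells for the finitely many coordinates of stage $\xi$, and then extend the result
to a determined condition of $P_\xi$.

The next lemma is the core of the proof. We identify slaloms with subsets of
$\omega$ through a fixed pairing function.

\begin{Lem}\label{lem:key}
 Let $S$ be a code and $i\in K_e\setminus\supp(S)$. Then $P$ forces that $S$ is
 not an $(F_e,G_e)$-slalom capturing $x_i$.
\end{Lem}

\begin{proof}
 Suppose otherwise. Then there are $n_0$ and a determined $p$ forcing that $S$ is
 an $(F_e,G_e)$-slalom and that $x_i(n)\in S(n)$ for all $n\geq n_0$.

 Let $c_1,\dots,c_l$ list the coordinates $(\xi,e',a)\in\dom(p)$ with $e'\neq e$,
 in nondecreasing order of stage. Let $r_1,\dots,r_l$ be the moduli of their
 cells. By Assumption~\ref{asm}(\ref{item:sep}) we can fix $n\geq n_0$ such that
 $(i,n)\notin\dom(p)$ and such that the numbers
 \[
  h_l=G_e(n)+1,\qquad h_{j-1}=r_j(h_j)\quad(1\leq j\leq l)
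 \]
 satisfy $h_0\leq F_e(n)$.

 {\bf The copies:}
 By Lemma~\ref{lem:ccc}(2) we can pick distinct $i_v\in K_e$ ($v<h_0$) outside of
 $\supp(p)\cup\supp(S)\cup\{i\}$. Let $\pi_v$ exchange $i$ and $i_v$. Let $p_v$ be
 $\pi_vp$ with the additional value $p_v(i_v,n)=v$. Since $\pi_v$ fixes $S$ and
 sends $x_i$ to $x_{i_v}$, the condition $p_v$ forces $v\in S(n)$ and
 $|S(n)|\leq G_e(n)$. So we get a contradiction once we find a common extension
 of $h_l$ many $p_v$.

 {\bf The common extension:}
 For $\xi\leq\lambda$, let $j(\xi)$ be the number of $c_j$ of stage less than
 $\xi$. We show by induction on $\xi$:
 \begin{quote}
  $(*)_\xi$\quad There are $q\in P_\xi$ and $W\subseteq h_0$ of size $h_{j(\xi)}$
  such that $q\leq p_v\on\xi$ for all $v\in W$.
 \end{quote}
 The case $\xi=\lambda$ is what we need.

 Each $p_v\on0$ consists of a part that is independent of $v$ and of some values
 at pairs $(i_v,m)$. So $\bigcup_{v<h_0}p_v\on0$ witnesses $(*)_0$. All $p_v$ use
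 the same finitely many stages, so there is nothing to do at limits.

 Assume that $q$ and $W$ witness $(*)_\xi$. We treat the $c_j$ of stage $\xi$ one
 after the other. When we reach $c_j$, the current $W$ has size
 $h_{j-1}=r_j(h_j)$. Write $p(c_j)=(t,X)$. For $v\in W$ we have
 $q\leq\pi_v(p\on\xi)$. So $q$ forces that all $(t,\pi_vX)$, $v\in W$, lie in one
 cell with modulus $r_j$. By Lemma~\ref{lem:cell}(\ref{item:ramsey}), we can
 strengthen $q$ in $P_\xi$ and shrink $W$ to size $h_j$ so that $q$ forces
 $(t,\bigcup_{v\in W}\pi_vX)$ to be a condition. This remains true when $W$
 shrinks further.

 After these steps $W$ has size $h_{j(\xi+1)}$. We now extend $q$ to stage $\xi$.
 Let $c=(\xi,e',a)\in\dom(p)$ and $p(c)=(t,X)$. Recall that $a\subseteq\supp(p)$,
 so $a$ contains none of the $i_v$.

 {\bf Case A:} $e'\neq e$.\\
 Then $\pi_vc=c$ for all $v$. We set $q(c)=(t,\bigcup_{v\in W}\pi_vX)$, which we
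 have just forced to be in $Q(\varphi_{e'})$. The $\pi_v$ do not move elements of
 $K_{e'}$, so the support of this code meets $K_{e'}$ only inside $a$.

 {\bf Case B:} $e'=e$ and $i\notin a$.\\
 Again $\pi_vc=c$. As $\supp(X)\cap K_e\subseteq a$, we also have $\pi_vX=X$. So
 all $p_v$ have the same value at $c$, and we set $q(c)=(t,X)$.

 {\bf Case C:} $e'=e$ and $i\in a$.\\
 We set $q(\pi_vc)=(t,\pi_vX)$ for each $v\in W$. The set $\pi_v[a]$ contains
 $i_v$, and no $i_{v'}$ with $v'\neq v$. So the coordinate $\pi_vc$ determines
 both $v$ and $c$, and it differs from the coordinates of Cases A and B. Hence
 there are no conflicts.

 The resulting function is in $P_{\xi+1}$, and it extends $p_v\on(\xi+1)$ for all
 $v\in W$. This proves $(*)_{\xi+1}$.
\end{proof}

\begin{Lem}\label{lem:lower}
 $P$ forces $\vfa(F_e,G_e)\leq\theta_e$ and $\kappa_e\leq\cfa(F_e,G_e)$.
\end{Lem}

\begin{proof}
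 By Lemmas~\ref{lem:ccc} and~\ref{lem:key}, each $(F_e,G_e)$-slalom in the
 extension captures $x_i$ for fewer than $\theta_e$ many $i\in K_e$. This gives
 the first inequality. Since $\theta_e\leq\kappa_e$ is regular, $K_e$ is not a
 union of fewer than $\kappa_e$ sets of size less than $\theta_e$. This gives the
 second one.
\end{proof}

\section{Yorioka ideals, $\add(\cY_f)\leq\vfa(F,G)$ and $\cfa(F,G)\leq\cof(\cY_f)$}

To finish the proof of Theorem~\ref{thm:main}, we place $\cY_f$ between $\cJ_f$
and the slaloms. The two lemmas of this section are ZFC results about a strictly
increasing $f$. For $s\in2^{<\omega}$, let $[s]$ be the set of all $y\in2^\omega$
extending $s$. For $A\subseteq2^{<\omega}$, let $[A]_\infty$ be the set of all $y$
with infinitely many initial segments in $A$.

\begin{Lem}\label{lem:base}
 The sets $[A]_\infty$ with $A\in\cJ_f$ form a base of $\cY_f$. Therefore
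 $\add^*(\cJ_f)\leq\add(\cY_f)$ and $\cof(\cY_f)\leq\cof^*(\cJ_f)$.
\end{Lem}

\begin{proof}
 Let $(\sigma_i)_{i\in\omega}$ witness $X\in\cY_f$, and set
 $A=\{\sigma_i:i\in\omega\}$. The lengths of the $\sigma_i$ tend to infinity, so
 $X\subseteq[A]_\infty$. Fix $k\geq1$. For all but finitely many $i$, the
 inequality $|\sigma_i|\leq f(w)$ implies $i^k\leq w$. Hence
 $|A\cap2^{\leq f(w)}|\leq w^{1/k}+O(1)$, and $A\in\cJ_f$.

 Conversely, let $A\in\cJ_f$. We can assume that $A$ is infinite. Enumerate it as
 $(\sigma_i)_{i\in\omega}$ with nondecreasing lengths. If $|\sigma_i|<f(i^k)$,
 then $|A\cap2^{\leq f(w)}|>w^{1/k}$ for $w=i^k$. For fixed $k\geq1$ this happens
 only finitely often. So $[A]_\infty\in\cY_f$.

 The inequalities follow because $A\subseteq^*B$ implies
 $[A]_\infty\subseteq[B]_\infty$.
\end{proof}

The next proof uses the Baire category argument from Bartoszy\'nski's
characterization of $\add(\cN)$, see~\cite{BJ}.

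\begin{Lem}\label{lem:yorioka}
 Let $g_0<g_1<\dots$ be natural numbers, and set $w_n=2^{(n+1)(f(g_n)+1)}$. Assume
 \[
  F(n)\leq2^{f(g_n+1)-f(g_n)}\quad\text{and}\quad G(n)\geq(n+1)w_n
 \]
 for all $n$. Then $\add(\cY_f)\leq\vfa(F,G)$ and $\cfa(F,G)\leq\cof(\cY_f)$.
\end{Lem}

\begin{proof}
 We assign to each $x\in\prod_nF(n)$ a set $N_x\in\cY_f$, and to each $X\in\cY_f$
 an $(F,G)$-slalom $S_X$, so that $S_X$ captures $x$ whenever $N_x\subseteq X$.
 This gives both inequalities.

 {\bf The sets $N_x$:}
 Set $m_n=f(g_n)$. Note that $w_n>g_n$, and that the $m_n$ and the $w_n$ are
 strictly increasing. Identify the numbers $v<F(n)$ with distinct binary strings
 of length $f(g_n+1)-m_n$. For $s\in2^{m_n}$, let $z_{s,v}$ be $s^\frown v$,
 padded with zeros to length $f(w_n)$. Set
 \[
  A_{n,v}=\{z_{s,v}:s\in2^{m_n}\},\qquad A_x=\bigcup_nA_{n,x(n)},\qquad
  N_x=[A_x]_\infty.
 \]
 If $w_n\leq w<w_{n+1}$, then
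 $|A_x\cap2^{\leq f(w)}|<2^{m_n+1}\leq w^{1/(n+1)}$. So $A_x\in\cJ_f$ and
 $N_x\in\cY_f$.

 {\bf The slaloms $S_X$:}
 Let $(\sigma_i)_{i\in\omega}$ witness $X\in\cY_f$. Pick $i_0\geq1$ with
 $|\sigma_i|\geq f(i)$ for $i\geq i_0$, and set $\tau_i=\sigma_i\on f(i)$ for
 these $i$. The closed set
 \[
  C=2^\omega\setminus\bigcup_{i\geq i_0}[\tau_i]
 \]
 is disjoint from $X$. Any finitely many $[\tau_i]$ have total measure less than
 $\sum_{i\geq1}2^{-i}=1$, so $C\neq\emptyset$ by compactness.

 If $[t]\cap C\neq\emptyset$ and $|t|\leq m_n$, let $S_t(n)$ be the set of
 $v<F(n)$ such that no element of $[t]\cap C$ extends a string in $A_{n,v}$. We
 claim that $|S_t(n)|\leq w_n$. Pick $y\in[t]\cap C$ and set $s=y\on m_n$. There
 are three kinds of indices $i\geq i_0$:
 \begin{itemize}
  \item If $i\leq g_n$, then $\tau_i$ has length at most $m_n$ and is not an
   initial segment of $y$. So $[\tau_i]$ meets no $[z_{s,v}]$.
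  \item If $g_n<i\leq w_n$, then $|\tau_i|\geq f(g_n+1)$. So $[\tau_i]$ meets
   $[z_{s,v}]$ for at most one $v$.
  \item If $i>w_n$, then $|\tau_i|\geq f(w_n)+(i-w_n)$. By measure and compactness
   as above, the $[\tau_i]$ of this kind do not cover any $[z_{s,v}]$.
 \end{itemize}
 So $[z_{s,v}]$ meets $C$ for all but at most $w_n$ many $v$. As
 $[z_{s,v}]\subseteq[t]$, the claim follows.

 Enumerate the strings $t$ with $[t]\cap C\neq\emptyset$ as $(t_j)_{j\in\omega}$,
 and set
 \[
  S_X(n)=\bigcup\{S_{t_j}(n):\ j\leq n,\ |t_j|\leq m_n\}.
 \]
 This is an $(F,G)$-slalom.

 {\bf Capturing:}
 Assume $N_x\subseteq X$. The open sets
 $O_k=\bigcup\{[z]:z\in A_{n,x(n)},\ n\geq k\}$ have intersection $N_x$, which is
 disjoint from $C$. By the Baire category theorem in $C$, there are $k$ and $j$
 with $O_k\cap[t_j]\cap C=\emptyset$. Then $x(n)\in S_{t_j}(n)\subseteq S_X(n)$
 for almost all $n$.
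\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 By adding one more index, we can assume that $\theta_e=\kappa_e=\lambda$ for some
 $e$. First add $\mu$ many Cohen reals $\eta_e\in2^\omega$. This forcing preserves
 $\mu^{\aleph_0}=\mu$, and since it is ccc, cofinal subsets of
 $[\kappa_e]^{<\theta_e}$ remain cofinal.

 In the extension, let $f_e,F_e,G_e,R_e$ be the objects that
 Definition~\ref{def:tree} assigns to $\eta_e$, and let $\varphi_e=\varphi_{f_e}$.
 The $\eta_e$ are pairwise different, so Lemmas~\ref{lem:log} and~\ref{lem:sep}
 give Assumption~\ref{asm}. Now force with $P$. By Lemma~\ref{lem:ccc}, the
 composition is ccc and forces $2^{\aleph_0}=\mu$.

 By~\eqref{eq:jump}, Lemma~\ref{lem:yorioka} applies to $f_e,F_e,G_e$ with
 $g_n=g_{\eta_e\on n}$. Together with Lemmas~\ref{lem:upper}, \ref{lem:lower}
 and~\ref{lem:base}, this gives
 \begin{gather*}
  \theta_e\leq\add^*(\cJ_{f_e})\leq\add(\cY_{f_e})\leq\vfa(F_e,G_e)\leq\theta_e,\\
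  \kappa_e\leq\cfa(F_e,G_e)\leq\cof(\cY_{f_e})\leq\cof^*(\cJ_{f_e})\leq\kappa_e
 \end{gather*}
 in the final model. Applying~\eqref{eq:bounds} to the additional index, we get
 $\fb=\fd=\lambda$.
\end{proof}

\section{Flatness, $\add(\cN)$ and $\cof(\cN)$}

Let $h:\omega\to\omega\setminus\{0\}$ tend to infinity. By Bartoszy\'nski's
theorem (see~\cite{BJ}), $\add(\cN)$ and $\cof(\cN)$ are the cardinals $\vfa$ and
$\cfa$ for slaloms of width $h$ in the unbounded product $\omega^\omega$. If we
first bound functions and then capture them, we get the well known formulas
\begin{equation}\label{eq:bart}
 \begin{split}
  \add(\cN)&=\min\bigl(\fb,\ \min\nolimits_F\vfa(F,h)\bigr),\\
  \cof(\cN)&=\max\bigl(\fd,\ \sup\nolimits_F\cfa(F,h)\bigr).
 \end{split}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
 {\bf The non-flat case:}
 This part is modeled on Fremlin's treatment of the density zero
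 ideal~\cite{Fr}. Since flatness is absolute, it is enough to prove the two
 equalities in ZFC.

 Let $\delta$ witness that $\varphi$ is not flat. Then for each $n$ there is an
 $h(n)$ with the following property: there are arbitrarily long finite sequences
 of finite sets of value less than $2^{-n}$ in which the union of any $h(n)$ terms
 has value greater than $\delta$. We can assume $h(n)>n$. Given $F$, choose such a
 sequence $(A_{n,v})_{v<F(n)}$ for each $n$.

 For $x\in\prod_nF(n)$, the set $A_x=\bigcup_nA_{n,x(n)}$ is in $\cI$, since the
 pieces are finite and their values are summable. For $B\in\cI$, choose $k$ with
 $\varphi(B\setminus k)\leq\delta$, and set
 \[
  S_B(n)=\{v<F(n):A_{n,v}\subseteq B\setminus k\}.
 \]
 Then $|S_B(n)|<h(n)$. Assume $A_x\subseteq^*B$. The set
 $A_x\setminus(B\setminus k)$ is finite and each of its points has positive value.
 So it is disjoint from $A_{n,x(n)}$ for almost all $n$, which means that $S_B$
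 captures $x$.

 Therefore $\add^*(\cI)\leq\vfa(F,h)$ and $\cfa(F,h)\leq\cof^*(\cI)$ for every
 $F$. Now \eqref{eq:bounds} and~\eqref{eq:bart} give the equalities.

 {\bf The flat case:}
 We use Assumption~\ref{asm} with $E=\{0,1\}$, $\lambda=\aleph_2$ and
 $G_0(n)=G_1(n)=n+1$.
 \begin{itemize}
  \item Let $\varphi_0=\varphi$, and let $R_0$ be a countable set such that
   $\varphi$ is $R_0$-flat. Set $\theta_0=\kappa_0=\aleph_2$ and $F_0(n)=n+2$.
  \item Let $\varphi_1$ be the counting measure, which is $R_1$-flat for
   $R_1=\{\mathrm{id}\}$. Set $\theta_1=\aleph_1$ and $\kappa_1=\aleph_3$. Let
   $F_1$ eventually dominate $n\mapsto r(n+2)$ for each of the countably many
   finite compositions $r$ of elements of $R_0$.
 \end{itemize}
 The cofinality requirements hold in ZFC for these cardinals. By
 Lemma~\ref{lem:upper} and~\eqref{eq:bounds}, $P$ forces
 $\add^*(\cI)=\cof^*(\cI)=\aleph_2$. By Lemma~\ref{lem:lower}
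 and~\eqref{eq:bart}, it forces $\add(\cN)\leq\vfa(F_1,G_1)\leq\aleph_1$ and
 $\aleph_3\leq\cfa(F_1,G_1)\leq\cof(\cN)$.
\end{proof}

So each $\cJ_f$ and each $\cY_f$ can be separated from $\cN$. We close by showing
that the whole family nevertheless determines $\add(\cN)$ and $\cof(\cN)$.

\begin{Cor}
 $\min_f\add(\cY_f)=\add(\cN)$ and $\sup_f\cof(\cY_f)=\cof(\cN)$, where $f$ ranges
 over the strictly increasing functions. The same holds for $\add^*(\cJ_f)$ and
 $\cof^*(\cJ_f)$.
\end{Cor}

\begin{proof}
 Osuga and Kamo~\cite{OK08} proved $\add(\cY_f)\leq\fb$ and $\fd\leq\cof(\cY_f)$.
 Set $h(k)=k+1$. In view of \eqref{eq:bounds}, \eqref{eq:bart} and
 Lemma~\ref{lem:base}, it is enough to find for every $F$ two functions $f^0,f^1$
 with
 \[
  \min_{j<2}\add(\cY_{f^j})\leq\vfa(F,h)\quad\text{and}\quad
  \cfa(F,h)\leq\max_{j<2}\cof(\cY_{f^j}).
 \]
 Set $f^0(0)=f^1(0)=0$. We choose $k_0<k_1<\dots$ and the remaining values so that
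 for $l=2n+j$ with $j<2$,
 \begin{gather*}
  k_l\geq G^j(n):=(n+1)2^{(n+1)(f^j(n)+1)},\\
  f^j(n+1)-f^j(n)=F^j(n):=\prod_{k_l\leq k<k_{l+1}}F(k).
 \end{gather*}
 This is possible because $f^j(n)$ only depends on $k_0,\dots,k_{l-1}$.
 Lemma~\ref{lem:yorioka} applies to $f^j,F^j,G^j$ with $g_n=n$.

 An $x\in\prod_kF(k)$ gives two functions $x^j\in\prod_nF^j(n)$, where $x^j(n)$
 codes $x\on[k_{2n+j},k_{2n+j+1})$. Given $(F^j,G^j)$-slaloms $S^j$ for $j<2$,
 decode their elements coordinatewise. As $G^j(n)\leq k_{2n+j}$, the result is an
 $(F,h)$-slalom. It captures $x$ whenever $S^0$ captures $x^0$ and $S^1$ captures
 $x^1$. The two inequalities follow.
\end{proof}

\end{document}
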